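\documentclass[a4paper,12pt,3p]{elsarticle}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cont}{\mathfrak{c}}
\renewcommand{\phi}{\varphi}
\let\le\leqslant
\let\ge\geqslant
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem*{Cr*}{Corollary}
\newtheorem*{Cn*}{Conjecture}
\newdefinition{Df}{Definition}
\newdefinition{Rm}{Remark}

\begin{document}

\begin{frontmatter}

\title{On the de Branges axioms without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

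\begin{abstract}
We show that in a Hilbert space of entire functions satisfying the first axiom of de Branges, point evaluation is continuous either everywhere or only on a discrete subset of the real line. Every such subset, the empty one included, is realized by an isometric extension of any infinite-dimensional de Branges space. We also determine all operators which arise as the closure of multiplication by $z$ when continuity fails. This strengthens a theorem of I.~Bereza.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A non-zero Hilbert space $\cH$ of entire functions is called a de Branges space if it obeys three axioms, which go back to \cite{deBranges59}:
\begin{enumerate}
    \item[(H1)] If $F \in \cH$ vanishes at $w \in \CC\setminus\R$, then $\frac{z - \bar w}{z - w}F \in \cH$ and $\|\frac{z - \bar w}{z - w}F\| = \|F\|$.
    \item[(H2)] The evaluation $F \mapsto F(w)$ is continuous on $\cH$ for all $w \in \CC$.
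    \item[(H3)] If $F \in \cH$ and $F^*(z) = \overline{F(\bar z)}$, then $F^* \in \cH$ and $\|F^*\| = \|F\|$.
\end{enumerate}

Our purpose is to find exactly how much of (H2) is forced by the other two axioms.

By \cite[Theorem 23]{deBranges68}, the de Branges spaces are precisely the spaces $H(E)$. Here $E$ is an entire function with $|E^*| < |E|$ in $\CC^+$, the space $H(E)$ consists of the entire functions $F$ with $F/E, F^*/E \in H^2(\CC^+)$, and the norm is $\|F/E\|_{L^2(\R)}$. It was already known in \cite{deBranges59} that (H2) need only be assumed at the non-real points. In \cite[p.~445]{deBranges63} L.~de Branges suggested that it need not be assumed at all.

\begin{Cn*}[de Branges]
    Every Hilbert space of entire functions satisfying (H1) satisfies (H2).
\end{Cn*}

I.~Bereza \cite{Bereza} disproved the Conjecture. To state his result and ours, we fix some terminology. A set is \emph{discrete} if it has no finite accumulation points; it may be finite or empty.

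\begin{Df}
    Let $\cA$ be the class of $\sigma$-finite Borel measures $\mu$ on $\R$ whose set of atoms $\Lambda_\mu$ is discrete. Let $\cM$ consist of those $\mu \in \cA$ for which $\Lambda_\mu$ is infinite and $\mu(\R\setminus\Lambda_\mu) = 0$. A space $\cH$ of entire functions \emph{embeds} in $L^2(\mu)$ if the restriction $\rho \colon F \mapsto F|_\R$ maps $\cH$ injectively into $L^2(\mu)$.
\end{Df}

\begin{Th}[Bereza]\label{BerezaTheorem}
    Let $\mu \in \cM$, and let $\cH$ be a de Branges space such that $\rho \colon \cH \to L^2(\mu)$ is unitary. Then there is a Hilbert space of entire functions $\tH$ with (H1) and (H3), but without (H2), such that $\rho \colon \tH \to L^2(\mu)$ is unitary and $\cH \cap \tH$ is dense in both spaces.
\end{Th}

In these examples much of (H2) survives. The evaluations at the infinitely many atoms of $\mu$ are continuous, and corresponding elements of $\cH$ and $\tH$ differ by a multiple of one fixed function.

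\begin{Df}
    Let $\cO$ be the space of entire functions with the topology of locally uniform convergence. An \emph{analytic functional} is a continuous linear functional on $\cO$. The \emph{continuity set} $\Lambda(\cH)$ of a Hilbert space of entire functions $\cH$ is the set of $w \in \CC$ for which $F \mapsto F(w)$ is continuous on $\cH$.
\end{Df}

The following theorem is our main construction. It is proved in paragraph \ref{MainConstruction}.

\begin{Th}\label{MainTheorem}
    Let $\mu \in \cA$, and let $\cH$ be an infinite-dimensional de Branges space which embeds in $L^2(\mu)$. Then there are a Hilbert space of entire functions $\tH$ satisfying (H1) and (H3) and a unitary operator $W \colon \tH \to L^2(\mu)$ such that
    \begin{enumerate}
        \item[(a)] $(WF)(x) = F(x)$ for all $F \in \tH$ and $x \in \Lambda_\mu$;
        \item[(b)] an analytic functional is continuous on $\tH$ if and only if it is a finite linear combination of evaluations at points of $\Lambda_\mu$; in particular, $\Lambda(\tH) = \Lambda_\mu$;
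        \item[(c)] $\tH$ contains a dense linear subset $D$ of $\cH$ on which $W = \rho$. If $\mu \notin \cM$, then $D = \cH$.
    \end{enumerate}
\end{Th}

Under the hypotheses of Theorem \ref{BerezaTheorem} this gives all of its conclusions, with the failure of (H2) strengthened to (b). By (a), no smaller set of continuous functionals is possible. If $\mu$ has no atoms, then no value and no Taylor coefficient is continuous on $\tH$. For instance, Lebesgue measure on $[0,1]$ yields such a space containing the Paley--Wiener space as a dense subset. A different choice of $\mu$ gives the following.

\begin{Cr*}
    Let $\cH$ be an infinite-dimensional de Branges space and let $\Lambda \subset \R$ be discrete. Then $\cH$ is isometrically contained in a separable Hilbert space of entire functions $\tH$ satisfying (H1) and (H3) with $\Lambda(\tH) = \Lambda$.
\end{Cr*}

The next theorem shows that no other continuity sets occur, and hence that the class $\cA$ in Theorem \ref{MainTheorem} cannot be enlarged by allowing other sets of atoms. It uses self-adjoint linear relations \cite{Arens}. Such a relation in a Hilbert space $K$ has the form
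\[ T = \{(v, T'v + u) : v \in \Dom T',\ u \in K_\infty\}, \]
where $K = K' \oplus K_\infty$ and $T'$ is a self-adjoint operator in $K'$. We write $\sigma(T)$, $\sigma_p(T)$ and $\sigma_{\mathrm{iso}}(T)$ for the spectrum of $T'$, its set of eigenvalues and the set of isolated points of its spectrum. The zero set of a function $S$ is denoted by $Z(S)$.

\begin{Th}\label{Structure}
    Let $\cH$ be a Hilbert space of entire functions which satisfies (H1) but not (H2). Then the closure $T$ of $A = \{(F, zF) : F, zF \in \cH\}$ in $\cH \oplus \cH$ is self-adjoint. There is an entire function $S \not\equiv 0$, unique up to a constant factor, such that
    \begin{equation}\label{GraphOfT}
        T = \{(F, G) \in \cH \oplus \cH : G - zF \in \CC S\}.
    \end{equation}
    Moreover, $\Lambda(\cH) \subseteq Z(S) \subset \R$, so $\Lambda(\cH)$ is a discrete subset of $\R$.
\end{Th}

Thus, given (H1), the axiom (H2) follows from continuity at a single non-real point, or on a bounded infinite set of real points.

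We call $(T, S, \Lambda(\cH))$ the \emph{data} of $\cH$, regarding $T$ up to unitary equivalence and $S$ up to a constant factor. Common zeros of the elements of $\cH$ can always be divided out (Remark \ref{CommonZeros}), so the next theorem lists the data of all counterexamples to the Conjecture. Here $\cont$ is the cardinality of the continuum and $\dim$ is the Hilbert dimension.

\begin{Th}\label{Classification}
    Let $T$ be a self-adjoint relation in $K$, let $S$ be an entire function and let $\Lambda \subseteq \CC$. The triple $(T, S, \Lambda)$ is the data of a space without common zeros which satisfies (H1) but not (H2) if and only if
    \begin{enumerate}
        \item[(i)] $\aleph_0 \le \dim K \le \cont$, $\dim K_\infty \le 1$, and all eigenvalues of $T'$ are simple;
        \item[(ii)] $\sigma_{\mathrm{iso}}(T) \subseteq \Lambda \subseteq \sigma_p(T) \subseteq Z(S) \subseteq \sigma(T)$;
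        \item[(iii)] $S'(x) \ne 0$ for all $x \in \Lambda$.
    \end{enumerate}
    If in addition $S^* = S$, the space can be chosen to satisfy (H3).
\end{Th}

In a de Branges space, multiplication by $z$ is closed with deficiency indices $(1,1)$, and its self-adjoint extensions in that space have discrete spectra; see \cite{SilvaToloza}. By contrast, taking $S = 1$ and $\Lambda = \emptyset$ above, we obtain every self-adjoint operator without eigenvalues in a non-zero space of dimension at most $\cont$. In particular, (H1) and (H3) do not imply separability.

Finally, the dense intersection in Theorem \ref{BerezaTheorem} can be replaced by equality of sets if the norm is allowed to change.

\begin{Th}\label{Renorming}
    Every infinite-dimensional de Branges space carries a second Hilbert norm for which (H1) and (H3) hold and (H2) fails. The continuity set of any such norm is infinite.
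\end{Th}

We use the axiom of choice throughout. Some use of it is unavoidable: in a model of ZF with dependent choice where all sets of reals have the Baire property \cite{Shelah}, every linear functional on a Hilbert space is continuous.

\section{Proofs}

\subsection{Preliminaries}

As in \cite{Bereza}, we assign entire functions to the vectors of a given Hilbert space by a discontinuous linear map, and we secure (H3) by working with real vectors. In place of a Hamel basis we use modules over a ring of rational functions. The use of divisible modules to produce discontinuous intertwining maps comes from automatic continuity theory; see B.~E.~Johnson and A.~M.~Sinclair \cite{JohnsonSinclair, Sinclair}. The extension step follows R.~Baer \cite{Baer}.

A meromorphic function $f$ is \emph{real} if $f^* = f$. Let $\cE$ be the space of real entire functions, $\R(z)$ the field of real rational functions, $\cR \subset \R(z)$ the ring of those bounded on $\R$, and $\cR_0 \subset \cR$ the ideal of those vanishing at infinity.

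Fix $S \in \cE$ without non-real zeros. Let $f = \sum r_j F_j$ be a finite sum with $r_j \in \cR$ and $F_j \in \cE$. The set $f + S\cR_0$ contains exactly one entire function, which we denote by $\Pi f$. Indeed, $f - Sq$ is entire if $q$ is the sum of the principal parts of $f/S$ at its non-real poles, and the only entire function in $S\cR_0$ is zero. Put
\[ r \circ F = \Pi(rF), \qquad r \in \cR,\ F \in \cE. \]
Since $\cR_0$ is an ideal, $\Pi(rf) = r \circ \Pi f$. Hence $\cE$ is an $\cR$-module, and $S\cE$ is a submodule. Directly from the definition,
\begin{equation}\label{Eigenfunctions}
    r \circ S = r(\infty) S, \qquad r \circ \frac{S}{z - x} = r(x) \frac{S}{z - x} \quad (x \in Z(S)).
\end{equation}

If $x$ is a zero of $S$ of order $n_x$, let $Q_x = \R[z]/(z - x)^{n_x}$, and let $[F]_x \in Q_x$ be the truncated Taylor series of $F$ at $x$. By the theorems of Weierstrass and Mittag-Leffler, the map
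\[ F \mapsto [F] = ([F]_x)_{x \in Z(S)} \]
takes $\cE$ onto $Q = \prod_{x \in Z(S)} Q_x$, and its kernel is $S\cE$. (If $Z(S)$ is empty, then $Q = \{0\}$.) It is a module homomorphism, with $r$ acting on $Q_x$ as multiplication by $[r]_x$.

\begin{Lm}\label{Injectivity}
    If $I \ne \{0\}$ is an ideal of $\cR$ and $\psi \colon I \to S\cE$ is a homomorphism, then there is $G \in S\cE$ such that $\psi(s) = s \circ G$ for all $s \in I$.
\end{Lm}
\begin{proof}
    Every non-zero $r \in \cR$ acts surjectively on $S\cE$. Indeed, given $h \in \cE$, let $q$ be the sum of all principal parts of $h/r$, and put $g = h/r - q \in \cE$. The function $rg - h = -rq$ is rational, has no real poles and vanishes at infinity, so $r \circ (Sg) = Sh$.

    Every $b \in \cR$ with $b(\infty) \ne 0$ acts injectively on $S\cE$. Indeed, $b \circ (Sg) = 0$ means that $bg \in \cR_0$, and then $g = 0$ by Liouville's theorem.

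    Choose $r \in I\setminus\{0\}$ with the least order of vanishing at infinity, and $G \in S\cE$ with $r \circ G = \psi(r)$. For $s \in I$ write $s/r = p/q$ with real polynomials such that $\deg p \le \deg q = d$. Then $a = pq(1 + z^2)^{-d}$ and $b = q^2(1 + z^2)^{-d}$ lie in $\cR$, $bs = ar$, and $b(\infty) \ne 0$. Since $b \circ (\psi(s) - s \circ G) = a \circ (\psi(r) - r \circ G) = 0$, we get $\psi(s) = s \circ G$.
\end{proof}

\begin{Df}
    For a positive function $m$ on $(0, \infty)$, let $V_m$ be the set of real meromorphic functions $f$ on $\CC$ such that $|f(x)| \le x^N m(x)$ for some $N$ and all large $x > 0$. It is a vector space over $\R(z)$.
\end{Df}

\begin{Lm}\label{Growth}
    For every $m$ there is $\phi \in \cE$ such that the functions $Se^{a\phi}$, $a > 0$, are linearly independent over $\R(z)$ modulo $V_m$.
\end{Lm}
\begin{proof}
    Take $x_k \in (k, k + 1)\setminus Z(S)$ for $k \ge 1$, and choose $\phi \in \cE$ with
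    \[ \phi(x_k) = k\Bigl(1 + \Bigl|\log\frac{m(x_k)}{|S(x_k)|}\Bigr|\Bigr). \]
    Let $f = \sum r_j S e^{a_j\phi}$ be a non-empty finite sum with distinct $a_j > 0$ and non-zero $r_j \in \R(z)$, and let $a = \max a_j$. For large $k$ we have
    $|f(x_k)| \ge |S(x_k)| e^{a\phi(x_k)/2} \ge m(x_k) e^{ak/4}$, so $f \notin V_m$.
\end{proof}

Now let $T$ be a self-adjoint relation in $K$. For a rational function $r$ bounded on $\R$, the operator $r(T)$ equals $r(T')$ on $K'$ and the scalar $r(\infty)$ on $K_\infty$. By the spectral theorem we may take $K'$ and $K_\infty$ to be $L^2$-spaces and $T'$ to be multiplication by a real function. The real-valued elements then form an $\cR$-module $K_\R$, with $rv = r(T)v$. Its \emph{torsion submodule}, consisting of the vectors annihilated by some $r \ne 0$, is the algebraic span of the real eigenvectors of $T'$ and the real elements of $K_\infty$.

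A sequence $\{u_n\} \subset K_\R$ is \emph{independent modulo} a submodule $L$ if a finite sum $\sum r_n u_n$ belongs to $L$ only when all $r_n$ are zero. Theorems \ref{MainTheorem} and \ref{Classification} both rest on the following lemma.

\begin{Lm}\label{Extension}
    Let $\dim K \le \cont$. Let $L \subset K_\R$ be a submodule containing the torsion submodule, and suppose that some infinite sequence $\{u_n\}$ is independent modulo $L$. Let $P \colon K_\R \to Q$ be a homomorphism. Let $J \colon L \to \cE$ be an injective homomorphism such that $[Jv] = Pv$ on $L$ and $JL \subseteq V_m$ for some $m$.

    Then $J$ extends to an injective complex-linear map $J \colon K \to \cO$ such that $JK_\R \subseteq \cE$, $[Jv] = Pv$ on $K_\R$, and the space $JK$ with the norm $\|Jv\| = \|v\|$ has the following properties:
    \begin{itemize}
        \item it satisfies (H1) and (H3);
        \item every analytic functional continuous on it vanishes on $S\cO$;
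        \item for $F = Jv$ and $w \notin \R$,
        \begin{equation}\label{Resolvent}
            J(T - w)^{-1}v = \frac{F - F(w)S/S(w)}{z - w}.
        \end{equation}
    \end{itemize}
\end{Lm}
\begin{proof}
    Increasing $m$, we may assume that $S \in V_m$. Choose $F_n \in \cE$ with $[F_n] = Pu_n$. After multiplying each pair $u_n, F_n$ by a small positive constant, we have $u_n \to 0$ in $K$ and $F_n \to 0$ in $\cO$. Fix a dense sequence $\{g_n\}$ in $\cE$.

    \medskip\noindent\textbf{Extension of $J$ to $K_\R$:}

    The cardinality of $K$ is at most $\cont^{\aleph_0} = \cont$. Enumerate $K_\R$ as $\{v_\alpha\}_{\alpha < \cont}$, beginning with $u_1, u_2, \dots$, and let $L_\alpha$ be the submodule generated by $L$ and $\{v_\beta\}_{\beta < \alpha}$. By transfinite recursion we extend $J$ to an injective homomorphism $L_\alpha \to \cE$ with $[Jv] = Pv$. At limit ordinals we take unions.

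    Suppose that $J$ is defined on $L_\alpha$. Put $v = v_\alpha$ and $I = \{r \in \cR : rv \in L_\alpha\}$. We shall find $G \in \cE$ such that
    \begin{equation}\label{Compatibility}
        [G] = Pv, \qquad r \circ G = J(rv) \quad (r \in I).
    \end{equation}
    For such $G$, the formula $J(l + rv) = Jl + r \circ G$, where $l \in L_\alpha$ and $r \in \cR$, gives a well-defined homomorphism on $L_{\alpha + 1}$ with $[J\,\cdot\,] = P$. We must also make it injective. Start with any $F \in \cE$ such that $[F] = Pv$.

    Assume first that $I \ne \{0\}$. The homomorphism $r \mapsto J(rv) - r \circ F$ maps $I$ into $S\cE$. By Lemma \ref{Injectivity} it has the form $r \mapsto r \circ G_0$ with $G_0 \in S\cE$, and $G = F + G_0$ satisfies \eqref{Compatibility}. Suppose that $Ju = 0$ for some $u \in L_{\alpha + 1}$, and take $r \in I\setminus\{0\}$. Then $ru \in L_\alpha$ and $J(ru) = 0$, so $ru = 0$. Thus $u$ is a torsion element, so it lies in $L$, and $u = 0$.

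    Assume now that $I = \{0\}$. Let $U$ be the span over $\R(z)$ of $V_m$ and $\{Jv_\beta\}_{\beta < \alpha}$. It contains $JL_\alpha$ because $S \in V_m$. The dimension of $U/V_m$ over $\R(z)$ is less than $\cont$, so Lemma \ref{Growth} provides $h \in \cE$ with $Sh \notin U$. The function $G = F + \varepsilon Sh$ satisfies \eqref{Compatibility} for all real $\varepsilon$, and belongs to $U$ for at most one of them. Choose $\varepsilon$ so that $G \notin U$. If $Jl + r \circ G = 0$, then $rG \in U$, whence $r = 0$ and $l = 0$.

    At the step $v = u_n$ we have $I = \{0\}$ by independence. There we start with $F = F_n + Sg_n$, and we take $\varepsilon$ small enough to ensure that
    \begin{equation}\label{Wild}
        Ju_n - Sg_n \to 0 \quad \text{in } \cO.
    \end{equation}

    \medskip\noindent\textbf{$JK$ satisfies (H3):}

    For $u, v \in K_\R$ put $J(u + iv) = Ju + iJv$. This map is injective on $K$, and $(J(u + iv))^* = J(u - iv)$.

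    \medskip\noindent\textbf{$JK$ satisfies \eqref{Resolvent} and (H1):}

    Let $F = Jv$. Since $(z - w)^{-1} \in \cR + i\cR$, both sides of \eqref{Resolvent} are entire functions in $F/(z - w) + S(\cR_0 + i\cR_0)$. This set contains only one entire function, which proves \eqref{Resolvent}. If $F(w) = 0$ and $b = (z - \bar w)/(z - w) = 1 + (w - \bar w)/(z - w)$, then \eqref{Resolvent} gives $bF = Jb(T)v$. The operator $b(T)$ is unitary, so (H1) holds.

    \medskip\noindent\textbf{Analytic functionals on $JK$:}

    If an analytic functional $\ell$ is continuous on $JK$, then $\ell(Ju_n) \to 0$. By \eqref{Wild}, $\ell(Sg_n) \to 0$. Every $g \in \cE$ is the limit of a subsequence of $\{g_n\}$, so $\ell$ vanishes on $S\cE$, and therefore on $S\cO$.
\end{proof}

\subsection{Construction of the space $\tH$}\label{MainConstruction}

In this paragraph $K = L^2(\mu)$, $T$ is multiplication by the independent variable, and $\cH_\R = \cH \cap \cE$. For a linear subset $X \subseteq \cH_\R$, let $\cR X$ be the set of finite sums $\sum r_j F_j$ with $r_j \in \cR$ and $F_j \in X$. These are meromorphic functions without real poles, and $\cR$ acts on them by ordinary multiplication.

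\begin{Lm}\label{Independence}
    Under the hypotheses of Theorem \ref{MainTheorem} there are a dense real-linear subset $X \subseteq \cH_\R$ and an infinite sequence $\{u_n\} \subset K_\R$ with the following property: a finite relation
    \[ \rho f + \sum r_n u_n = 0, \qquad f \in \cR X,\ r_n \in \cR, \]
    holds in $K$ only if $f \equiv 0$ and all $r_n$ are zero. If $\mu \notin \cM$, one can take $X = \cH_\R$.
\end{Lm}
\begin{proof}
    Let $\mu \notin \cM$. As $L^2(\mu)$ is infinite-dimensional, $\mu(\R\setminus\Lambda_\mu) > 0$. Choose disjoint Borel sets $B_0, B_1, \ldots \subset \R\setminus\Lambda_\mu$ of finite positive measure, and let $u_n$ be the indicator of $B_n$ for $n \ge 1$. The relation forces $f$ to vanish on an uncountable subset of $B_0$, so $f \equiv 0$. Then $r_n$ vanishes on an uncountable subset of $B_n$, so $r_n = 0$.

    Let $\mu \in \cM$. Since $\cH$ is infinite-dimensional and $\rho$ is injective, we can choose inductively unit vectors $G_k \in \cH_\R$ and points $x_k \in \Lambda_\mu$ such that $G_k(x_j) = 0$ for $j < k$ and $G_k(x_k) \ne 0$. By (H2), $\cH$ is separable. Take a sequence $\{H_n\} \subset \cH_\R$ with $\{H_{2n}\}$ dense in $\cH_\R$, and put
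    \[ F_n = H_n + \sum_{k \ge 1} a_{nk} G_k, \qquad 0 < a_{nk} < 2^{-n-k}. \]
    The number $F_n(x_k)$ depends only on $a_{n1}, \dots, a_{nk}$, and is a non-constant affine function of $a_{nk}$. Choosing the $a_{nk}$ in lexicographic order, and avoiding countably many values at each step, we make all the numbers $F_n(x_k)$ algebraically independent over $\Q(x_1, x_2, \dots)$.

    Suppose that $\sum_{n \le N} r_n F_n$ vanishes on $\Lambda_\mu$, with $r_n \in \cR$ and $r_N \ne 0$. Let $\mathbb{F}$ be the field generated by all $x_k$ and all $F_n(x_k)$ with $n < N$. For all but finitely many $k$, the number $F_N(x_k)$ lies in the extension of $\mathbb{F}$ generated by the finitely many coefficients of $r_1, \dots, r_N$. This is impossible, since these numbers are algebraically independent over $\mathbb{F}$. Hence we may take the real span of $\{F_{2n}\}$ for $X$, and $u_n = \rho F_{2n-1}$. The set $X$ is dense because $\|F_n - H_n\| \to 0$.
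\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
    Let $m(x)$ be one plus the norm of the evaluation at $x$ on $\cH$, so that $\cH_\R \subseteq V_m$. Let $S_0 \in \cE$ have simple zeros at the points of $\Lambda_\mu$ and no other zeros. By Lemma \ref{Growth} there is $\phi \in \cE$ such that $S = S_0e^\phi \notin V_m$. We use the module structure on $\cE$ determined by this $S$. Then $Q = \R^{\Lambda_\mu}$ and $[F] = F|_{\Lambda_\mu}$, and we put $Pv = v|_{\Lambda_\mu}$.

    The torsion submodule $Y$ of $K_\R$ consists of the functions supported on finite subsets of $\Lambda_\mu$. Take $X$ and $\{u_n\}$ from Lemma \ref{Independence}. Every element of $Y$ is annihilated by a non-zero element of $\cR$, so that lemma shows that $\rho$ is injective on $\cR X$, the sum $L = \rho(\cR X) + Y$ is direct, and $\{u_n\}$ is independent modulo $L$. Define
    \[ J(\rho f + y) = \Pi f + \sum_{x \in \Lambda_\mu} y(x) \frac{S}{S'(x)(z - x)}, \qquad f \in \cR X,\ y \in Y. \]
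    By \eqref{Eigenfunctions} and the identity $\Pi(rf) = r \circ \Pi f$, this is a homomorphism. It satisfies $[Jv] = Pv$, and its range lies in $V_{m + |S|}$. If $J(\rho f + y) = 0$, then $f \in \R(z)S \cap V_m = \{0\}$, and then $y = 0$ as well. So $J$ is injective.

    Extend $J$ by Lemma \ref{Extension}, and put $\tH = JK$ and $W = J^{-1}$. This space satisfies (H1) and (H3), and the identity $[Jv] = Pv$ gives (a). Since $J\rho F = \Pi F = F$ for $F \in X$, assertion (c) holds with $D = X + iX$.

    By (a), the evaluations at atoms of $\mu$ are continuous on $\tH$. Conversely, an analytic functional continuous on $\tH$ vanishes on $S\cO$, which is the kernel of the surjective restriction map $\cO \to \CC^{\Lambda_\mu}$. By the open mapping theorem it factors through a continuous functional on the product space $\CC^{\Lambda_\mu}$. Such a functional depends on finitely many coordinates, which proves (b).
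\end{proof}

\begin{proof}[Proof of the Corollary]
    It suffices to find $\mu \in \cA\setminus\cM$ with $\Lambda_\mu = \Lambda$ such that $\rho \colon \cH \to L^2(\mu)$ is isometric. Write $\cH = H(E)$ and $\Theta = E^*/E$. The function $\Theta$ is analytic near $\R$ and unimodular on $\R$. For $F \in \cH$ the function $g = FF^*/E^2$ belongs to $H^1(\CC^+)$, is analytic near $\R$, and equals $|F/E|^2\Theta$ on $\R$. By the Cauchy and Sokhotski formulas,
    \[ \mathrm{p.v.}\!\int_\R \frac{g(t)}{t - x}\,dt = \pi i g(x), \qquad x \in \R. \]
    Multiplying by $|E(x)|^2\overline{\Theta(x)}/\pi$ and taking imaginary parts, we obtain
    \[ |F(x)|^2 = \int_\R \Bigl|\frac{F(t)}{E(t)}\Bigr|^2 h_x(t)\,dt, \qquad h_x(t) = |E(x)|^2\,\frac{\operatorname{Im}\bigl(\Theta(t)\overline{\Theta(x)}\bigr)}{\pi(t - x)}. \]
    Each $h_x$ is bounded. Choose $\varepsilon_x > 0$ with $\sum_{x \in \Lambda} \varepsilon_x\|h_x\|_\infty \le 1/2$. The measure
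    \[ \mu = \Bigl(1 - \sum_{x \in \Lambda} \varepsilon_x h_x(t)\Bigr)\frac{dt}{|E(t)|^2} + \sum_{x \in \Lambda} \varepsilon_x\delta_x \]
    has the required properties.
\end{proof}

\subsection{Structure of a space that violates (H2)}\label{StructureSection}

We write $\cH_w = \{F \in \cH : F(w) = 0\}$ and $\Ran(T - w) = \{G - wF : (F, G) \in T\}$.

\begin{proof}[Proof of Theorem \ref{Structure}]
    Let $w \notin \R$ and $H \in \cH_w$. By (H1),
    \[ \frac{H}{z - w} = \frac{1}{w - \bar w}\Bigl(\frac{z - \bar w}{z - w}H - H\Bigr) \in \cH. \]
    Hence $\Phi_w(F, G) = G - wF$ maps $A$ onto $\cH_w$. Dividing a non-zero element of $\cH$ by $z - w$ as many times as possible, we see that $\cH_w$ has codimension one.

    If $(F, G) \in A$, then (H1) applied to $(z - i)F$ gives $\|G - iF\| = \|G + iF\|$, so $\langle G, F\rangle$ is real. By continuity the same holds on $T$. Thus $T$ is symmetric and
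    \[ \|G - wF\|^2 = \|G - (\operatorname{Re} w)F\|^2 + (\operatorname{Im} w)^2\|F\|^2, \qquad (F, G) \in T. \]
    It follows that $\Phi_w$ is a topological isomorphism of $T$ onto the closure of $\cH_w$. Therefore
    \[ \dim\bigl(\overline{\cH_w}/\cH_w\bigr) = \dim(T/A) \quad \text{for all } w \notin \R. \]
    If this number were zero, all non-real evaluations would be continuous. The inclusion $\cH \to \cO$ would then have a closed graph, and (H2) would hold. So the number is one, and $\Ran(T - w) = \cH$ for all $w \notin \R$. Hence $T$ is self-adjoint.

    The map $(F, G) \mapsto G - zF$ from $T$ to $\cO$ has kernel $A$, so its range is a line $\CC S$. Any pair in $\cH \oplus \cH$ with $G - zF \in \CC S$ differs from an element of $T$ by an element of $A$. This proves \eqref{GraphOfT} and the uniqueness of $S$. By \eqref{GraphOfT},
    \begin{equation}\label{RangeInKernel}
        \Ran(T - w) \subseteq \cH_w \quad \text{whenever } S(w) = 0,
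    \end{equation}
    so $S$ has no non-real zeros. Finally, if $w \in \Lambda(\cH)$, then the continuous functional $(F, G) \mapsto G(w) - wF(w)$ vanishes on $A$, and hence on $T$. This means that $S(w) = 0$.
\end{proof}

\begin{Rm}\label{CommonZeros}
    The first step of the proof shows that all common zeros of a non-zero space with (H1) are real. Hence $\cH = B\cH_1$ isometrically, where $B \in \cE$ has only real zeros and $\cH_1$ has no common zeros. We have $\Lambda(\cH) = \Lambda(\cH_1) \cup Z(B)$, and each of the three axioms holds for $\cH$ if and only if it holds for $\cH_1$. For (H2) this follows from Theorem \ref{Structure}.
\end{Rm}

\begin{proof}[Proof of necessity in Theorem \ref{Classification}]
    Here $K = \cH$. This space is infinite-dimensional since (H2) fails, and its cardinality is at most that of $\cO$, which is $\cont$. By \eqref{GraphOfT}, $K_\infty = \cH \cap \CC S$, and $(F, xF) \in T$ only if $(z - x)F \in \CC S$. Thus every eigenvalue $x$ is a zero of $S$, and its eigenspace is spanned by $S/(z - x)$. This gives (i) and $\sigma_p(T) \subseteq Z(S)$.

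    As there are no common zeros, $\cH_x \ne \cH$ for all $x$. So \eqref{RangeInKernel} gives $Z(S) \subseteq \sigma(T)$. If $x \in \sigma_{\mathrm{iso}}(T)$, then $x$ is a simple eigenvalue and $\Ran(T - x)$ is closed of codimension one. By \eqref{RangeInKernel} it equals $\cH_x$, so $x \in \Lambda$.

    Let $x \in \Lambda$. Then $S(x) = 0$, and the closure of $\Ran(T - x)$ lies in the closed hyperplane $\cH_x$. Hence $\cH_x^\perp$ consists of eigenvectors with eigenvalue $x$. Thus $x \in \sigma_p(T)$ and $S/(z - x) \notin \cH_x$, that is, $S'(x) \ne 0$.
\end{proof}

\subsection{Construction of a space with prescribed data}

\begin{proof}[Proof of sufficiency in Theorem \ref{Classification}]
    By (ii), $S$ has only real zeros, so $S = S_1e^h$ with $S_1 \in \cE$ and $h \in \cO$. Isometric multiplication of a space by $e^h$ preserves (H1) and changes the data $(T, S_1, \Lambda)$ into $(T, S, \Lambda)$. We may therefore assume that $S \in \cE$. We verify the hypotheses of Lemma \ref{Extension}. For $v \in K$, let $\nu_v$ be the spectral measure, with respect to $T'$, of the component of $v$ in $K'$.

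    \medskip\noindent\textbf{The submodule $L$:}

    Let $L$ be the torsion submodule. By (i), it has a basis over $\R$ consisting of unit eigenvectors $e_x$, $x \in \sigma_p(T)$, together with a vector $e_\infty \in K_\infty$ if $K_\infty \ne \{0\}$. Put $Je_x = S/(z - x)$ and $Je_\infty = S$. These functions are entire by (ii), and they are linearly independent. By \eqref{Eigenfunctions}, $J$ is an injective homomorphism, and $JL \subseteq V_{1 + |S|}$.

    By (i), $\sigma(T)$ is infinite, so there is $u \in K_\R \cap K'$ such that $\nu_u$ has infinite support. This measure has infinitely many atoms or a non-zero continuous part. In either case there are disjoint Borel sets $B_1, B_2, \dots$ such that no restriction $\nu_u|_{B_n}$ is concentrated on a finite set. The vectors $u_n = \mathbf{1}_{B_n}(T')u$ are then independent modulo $L$.

    \medskip\noindent\textbf{The homomorphism $P$:}

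    Let $x \in Z(S)\setminus\Lambda$, $n = n_x$ and $\tau = (z - x)/(1 + z^2)$. For $k \ge 1$ put
    \[ N_k = \Bigl\{v \in K_\R : \int_{\R\setminus\{x\}} |t - x|^{-2k}\,d\nu_v(t) < \infty\Bigr\}. \]
    Each $N_k$ is a dense submodule containing $L$, and $\tau^{n-1}v \in N_n$ if and only if $v \in N_1$. By (ii), $x$ is an accumulation point of $\sigma(T)$, so there is $v_0 \in K_\R\setminus N_1$. Choose a real-linear functional $\theta \colon K_\R \to \R$ which vanishes on $N_n$ and satisfies $\theta(\tau^{n-1}v_0) = 1$. Define
    \[ \psi_x(v) = \sum_{k=0}^{n-1} \theta(\tau^{n-1-k}v)\,[\tau]_x^k \in Q_x. \]
    If $r \in \cR$ and $[r]_x = 0$, then $rK_\R \subseteq N_n$, so $\psi_x(rv) = 0$. Also $\psi_x(\tau v) = [\tau]_x\psi_x(v)$, because $\theta(\tau^nv) = 0$ and $[\tau]_x^n = 0$. Every element of $\cR$ is the sum of a real polynomial in $\tau$ and some $r$ with $[r]_x = 0$. Hence $\psi_x$ is a homomorphism, and it vanishes on $L$. The constant term of $\psi_x(v)$ is $\theta(\tau^{n-1}v)$. This functional is non-zero and vanishes on the dense set $N_1$, so it is discontinuous.

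    For $x \in \Lambda$ put $\psi_x = 0$, and for $x \in Z(S)\setminus\sigma_p(T)$ put $e_x = 0$. Define
    \[ (Pv)_x = \psi_x(v) + \langle v, e_x\rangle\,[Je_x]_x, \qquad x \in Z(S). \]
    Then $P \colon K_\R \to Q$ is a homomorphism. Since $[Je_y]_x = 0$ for $y \ne x$, we have $[Jv] = Pv$ on $L$.

    \medskip\noindent\textbf{The data of $\cH = JK$:}

    Extend $J$ by Lemma \ref{Extension}. The space $\cH = JK$ satisfies (H1) and (H3), and evaluation is discontinuous outside $Z(S)$. For $x \in Z(S)$ and $v \in K_\R$, the value $(Jv)(x)$ is the constant term of $(Pv)_x$. If $x \notin \Lambda$, it is discontinuous in $v$. If $x \in \Lambda$, it equals $S'(x)\langle v, e_x\rangle$, which is continuous, and non-zero as a functional by (ii) and (iii). Thus $\Lambda(\cH) = \Lambda$, and $\cH$ has no common zeros.

    Identify $K$ with $\cH$ by means of $J$. The relation $T$ consists of the pairs $(F, H + iF)$ with $H \in \cH$ and $F = (T - i)^{-1}H$. By \eqref{Resolvent}, $T$ contains $A$, and $G - zF \in \CC S$ for all $(F, G) \in T$. The closure of $A$ is self-adjoint by Theorem \ref{Structure} and is contained in $T$, so it equals $T$. Hence the data of $\cH$ is $(T, S, \Lambda)$.
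\end{proof}

\subsection{Construction of a second norm on a de Branges space}

\begin{proof}[Proof of Theorem \ref{Renorming}]
    By Remark \ref{CommonZeros} we may assume that $\cH = H(E)$ has no common zeros, so that $E$ has no real zeros. By \cite[Theorem 22]{deBranges68}, $\cH$ has an orthogonal basis of reproducing kernels at the points of a discrete set $\{t_n\}_{n \ge 1} \subset \R$. In other words, $\rho \colon \cH \to L^2(\mu)$ is unitary for some $\mu = \sum \mu_n\delta_{t_n} \in \cM$.

    \medskip\noindent\textbf{Existence of the norm:}

    Let $e \in \cH$ equal one at $t_1$ and zero at the other $t_n$. Then $e^* = e$. Put
    \[ D_0 = \{F \in \cH : zF \in \cH\}, \qquad D_1 = \Bigl\{F \in \cH : \sum \mu_n t_n^2|F(t_n)|^2 < \infty\Bigr\}. \]
    Both sets are invariant under $F \mapsto F^*$, and $D_1$ is a proper dense linear subset containing $D_0$ and $e$. Moreover $e \notin D_0$, since the non-zero function $(z - t_1)e$ vanishes at all $t_n$.

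    Working in $\cH \cap \cE$ and complexifying, choose linear functionals $\ell_0$ and $\ell_1 \ne 0$ with $\ell_j(F^*) = \overline{\ell_j(F)}$ such that $\ell_0|_{D_0} = 0$, $\ell_0(e) = 1$ and $\ell_1|_{D_1} = 0$. As $\ell_1$ is discontinuous, so is at least one of $\ell_0$ and $\ell_0 + \ell_1$. Call it $\ell$, and put
    \[ \|F\|_\ell^2 = |\ell(F)|^2 + \sum_{n \ge 2} \mu_n|F(t_n)|^2. \]
    Since $\ell(e) = 1$, the map $F \mapsto (\ell(F), F(t_2), F(t_3), \dots)$ is a bijection of $\cH$ onto a weighted space of square-summable sequences. So $\|\cdot\|_\ell$ is a Hilbert norm, and it clearly satisfies (H3). If $F(w) = 0$ with $w \notin \R$, then $F/(z - w) \in D_0$. Thus $\ell$ takes the same value at $F$ and at $\frac{z - \bar w}{z - w}F$, which gives (H1). If (H2) held for $\|\cdot\|_\ell$, the two norms would be equivalent by the closed graph theorem, and $\ell$ would be continuous in the original norm.

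    \medskip\noindent\textbf{The continuity set is infinite:}

    Let $(T, S, \Lambda)$ be the data of any Hilbert norm on $\cH$ with (H1) and without (H2). Write $S = G_0 - zF_0$ with $F_0, G_0 \in \cH$. Let $x \in \R\setminus Z(S)$, $H \in \cH$ and $c = H(x)/S(x)$. The function $H_1 = H - c(G_0 - xF_0)$ lies in $\cH$ and vanishes at $x$. Since $E(x) \ne 0$, the definition of $H(E)$ gives $H_1/(z - x) \in \cH$. Hence
    \[ F = \frac{H - cS}{z - x} = \frac{H_1}{z - x} + cF_0 \in \cH, \]
    and $(F, H + xF) \in T$ by \eqref{GraphOfT}. So $\Ran(T - x) = \cH$, and $x \notin \sigma(T)$. Thus $\sigma(T) \subseteq Z(S)$ consists of isolated points. By conditions (i) and (ii) of Theorem \ref{Classification}, it is infinite and contained in $\Lambda$.
\end{proof}

\end{document}
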